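\documentclass[10pt,reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,a4wide}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Sn}{\mathbb S^n}
\newcommand{\Hess}{\nabla^2}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\title{Strict Concavity for the $p$-Laplacian on Convex Spherical Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Omega$ be any convex domain of the round sphere $\mathbb S^n$, $n\ge2$. For $p\ge3/2$ we prove that the first Dirichlet eigenfunction of the $p$-Laplacian on $\Omega$ is strictly log-concave. For the equation $-\Delta_pu=\lambda u^q$, $0\le q<p-1$, we prove that $u^{(p-1-q)/p}$ is strictly concave when $p\ge3/2$, and also in an explicit range of smaller $p$. In each case the solution has exactly one critical point, and the transformed Hessian is definite at every other point. No smoothness or size condition is imposed on $\Omega$. The proofs combine a Hessian estimate that is uniform under regularization with a continuation in the exponents.
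\end{abstract}

\maketitle

\section{Introduction and main results}

Let $(\Sn,g)$ be the unit sphere, $n\ge2$, and let $1<p<\infty$ and $0\le q\le p-1$. We consider
\begin{equation}\label{eq:main}
\begin{cases}
-\Delta_pu:=-\dv(|\nabla u|^{p-2}\nabla u)=\lambda u^q&\text{in }\Omega,\\
u>0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
Throughout, the solution of \eqref{eq:main} means the unique nonnegative minimizer in
\begin{equation}\label{eq:min}
\lambda=\min\Bigl\{\int_\Omega|\nabla w|^p:\ w\in W^{1,p}_0(\Omega),\ \|w\|_{L^{q+1}}=1\Bigr\}.
\end{equation}
It is the first eigenfunction when $q=p-1$, and a multiple of the $p$-torsion function when $q=0$. We ask whether convexity of $\Omega$ forces concavity of $\log u$ or of a power of $u$.

A \emph{convex domain} is a nonempty open subset of an open hemisphere that contains the shorter great-circle arc between any two of its points. Hemispheres, lunes and convex spherical polytopes are included. A smooth convex domain is \emph{uniformly convex} if the second fundamental form $\mathrm{II}$ of its boundary is positive definite. Concavity always refers to geodesics.

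In Euclidean space the question has a classical answer. For $p=2$ it is due to Brascamp and Lieb \cite{BL}, Makar-Limanov \cite{ML}, Korevaar \cite{Ko} and Kennington \cite{Ke}. The constant rank theorems of \cite{CF,KL} give strict concavity. Sakaguchi \cite{Sa} proved, for every $p>1$, that the first eigenfunction is log-concave and that the power $(p-1)/p$ of the torsion function is concave. Borrelli, Mosconi and Squassina \cite{BMS} treated a class of reactions that includes the intermediate powers.

On the sphere, Lee and Wang \cite{LeW} proved log-concavity for $p=2$, and a quantitative version underlies the fundamental gap theorem of Seto, Wang and Wei \cite{SWW}. The concavity principles of Langford and Scheuer \cite{LS} and of Aryan and Law \cite{AL} allow nonlinear operators. However, they do not cover the term $\Hess u(\nabla u,\nabla u)$ that occurs in $\Delta_p$. Square-root concavity of the classical torsion function was obtained by Khan, Saha and Tuerkoen \cite{KST} under a size restriction, and by Grossi, Provenzano and Raom \cite{GPR} on $\mathbb S^2$.

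The closest earlier work is that of Liang and Wang \cite{LW}. They prove that the solution of $-\Delta u=1$ with zero boundary values satisfies $\Hess\sqrt u<0$ on every smooth uniformly convex domain of $\Sn$. We use this theorem as the initial point of a deformation, and we use a form of their Schur-complement test function. To our knowledge, the spherical counterpart of Sakaguchi's theorem has not been established for any $p\ne2$.

Two difficulties appear when $p\ne2$. The principal coefficients depend on the direction of the gradient, so curvature produces an additional term, whose sign is unfavorable for $p<2$. Moreover, the equation degenerates at the maximum of $u$, so a pointwise Hessian argument cannot exclude a segment of maximum points.

We first state the result for the eigenfunction.

\begin{theorem}\label{thm:eig}
Let $n\ge2$, $p\ge3/2$, and let $\Omega\subset\Sn$ be a convex domain. The first Dirichlet eigenfunction $u$ of $-\Delta_p$ has exactly one critical point $x_*$, and
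\[
\Hess\log u<0\qquad\text{in }\Omega\setminus\{x_*\}.
\]
In particular, $\log u$ is strictly concave in $\Omega$.
\end{theorem}

For smaller $q$ we obtain the Euclidean concavity exponent, in a wider range of $p$.

\begin{theorem}\label{thm:sub}
Let $n\ge2$, let $\Omega\subset\Sn$ be a convex domain, and let $0\le q<p-1$. Assume that
\begin{equation}\label{eq:range}
p>\frac{18}{17},\qquad (1+q)(3-2p)\le2(n-1)(p-1-q).
\end{equation}
Then the solution $u$ of \eqref{eq:main} has exactly one critical point $x_*$, and
\[
\Hess\bigl(u^{(p-1-q)/p}\bigr)<0\qquad\text{in }\Omega\setminus\{x_*\}.
\]
In particular, $u^{(p-1-q)/p}$ is strictly concave in $\Omega$.
\end{theorem}

Condition \eqref{eq:range} holds for every $q$ when $p\ge3/2$. For torsion it reads $p>18/17$ and $p\ge1+\frac1{2n}$. The theorems thus answer the question in the whole degenerate range $p\ge2$ and in part of the singular range. They leave open the remaining exponents, in particular the eigenfunction for $1<p<3/2$. We do not claim that concavity fails there.

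The proof also controls the level sets up to the degenerate point.

\begin{corollary}\label{cor:level}
In the setting of either theorem, let $0<s_0<\max u$. There is $\kappa>0$ such that, for $s_0\le s<\max u$, the set $\{u>s\}$ is a smooth convex domain whose boundary has all principal curvatures at least $\kappa$.
\end{corollary}

The main step is a local estimate for a regularized version of the transformed equation. It shows that $\Hess v$ cannot touch the tensor $\kappa(|\nabla v|^2+\varepsilon)^{1/2}g$ from above when $\kappa\ge0$ is small, uniformly as $\varepsilon\to0$. The case $\kappa=0$ propagates convexity along a path of exponents starting from $(p,q)=(2,0)$. The case $\kappa>0$ gives convexity along slightly curved arcs, which reduces the critical set to a point.

Section~\ref{sec:local} contains the local estimate. Section~\ref{sec:smooth} carries out the continuation on smooth domains. Section~\ref{sec:general} passes to arbitrary convex domains and proves the results above.

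\section{Hessian identities and the local estimate}\label{sec:local}

\subsection{Commutation formulas and the Schur-complement inequality}

Indices refer to an orthonormal frame, repeated indices are summed, and $a:A=a^{ij}A_{ij}$. For a symmetric tensor $B$, the symbols $\nabla_kB_{ij}$ and $\nabla_k\nabla_lB_{ij}$ denote components of its covariant derivatives.

\begin{lemma}\label{lem:comm}
Let $v\in C^4$, $A=\Hess v$, and let $a$ be a symmetric matrix. Then
\begin{align}
\nabla_kA_{ij}-\nabla_iA_{kj}&=v_i\delta_{kj}-v_k\delta_{ij},\label{eq:cod}\\
a^{ij}\nabla_1\nabla_1A_{ij}&=a^{ij}\nabla_i\nabla_jA_{11}+2\,a:A-2A_{11}\tr a.\label{eq:sim}
\end{align}
\end{lemma}

\begin{proof}
Formula \eqref{eq:cod} is the Ricci identity for $dv$. It says that $C=A+vg$ has a totally symmetric covariant derivative. The Ricci identity for $C$ therefore gives
\[
\nabla_1\nabla_1C_{ij}=\nabla_1\nabla_iC_{1j}
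=\nabla_i\nabla_jC_{11}+C_{ij}-\delta_{ij}C_{11}+\delta_{1j}C_{1i}-\delta_{1i}C_{1j}.
\]
Contraction with $a$ removes the last two terms. Substituting $C=A+vg$ yields \eqref{eq:sim}.
\end{proof}

The next lemma is the Schur-complement argument of \cite[Section~2.1]{LW}, written with general coefficients and a free matrix $Y$.

\begin{lemma}\label{lem:schur}
Let $B\ge0$ be a $C^2$ symmetric tensor near $x_0$, with $Be_1=0$ at $x_0$. Then $\nabla_kB_{11}=0$ at $x_0$. For every positive definite matrix $a$ and every matrix $Y$, we have at $x_0$
\begin{equation}\label{eq:schur}
a^{kl}\nabla_k\nabla_lB_{11}\ge4Y^{kj}\nabla_kB_{1j}-2(a^{-1})_{kl}Y^{ki}Y^{lj}B_{ij}.
\end{equation}
\end{lemma}

\begin{proof}
Choose a vector field $V$ with $V=e_1$ and $\nabla_lV=-(a^{-1})_{lk}Y^{kj}e_j$ at $x_0$. The function $\phi=B(V,V)\ge0$ vanishes at $x_0$. Since $Be_1=0$ there, the conditions $\nabla\phi=0$ and $a:\Hess\phi\ge0$ are the two assertions.
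\end{proof}

\subsection{The transformed equation}

Set
\begin{equation}\label{eq:transform}
\alpha=\frac{p-1-q}{p},\qquad c=(1-\alpha)(p-1),\qquad v=\frac{1-u^\alpha}{\alpha},
\end{equation}
where $v=-\log u$ if $\alpha=0$. The hypotheses of Theorems~\ref{thm:eig} and~\ref{thm:sub} together say that $(p,\alpha)$ belongs to
\[
\mathscr A=\Bigl\{(p,\alpha):\ p>\tfrac{18}{17},\ \ 0\le\alpha\le1-\tfrac1p,\ \ (1-\alpha)(3-2p)\le2(n-1)\alpha\Bigr\}.
\]

We use a regularization of the type introduced in \cite{Sa}. Suppose that $u>0$ solves
\begin{equation}\label{eq:ureg}
-\dv\bigl((|\nabla u|^2+\varepsilon u^{2-2\alpha})^{(p-2)/2}\nabla u\bigr)=\lambda u^q,
\end{equation}
and write
\[
P=\nabla v,\qquad z=|P|^2,\qquad Q=z+\varepsilon,\qquad m=2-p.
\]
Since $\nabla u=-u^{1-\alpha}P$, the left side of \eqref{eq:ureg} equals $\dv(u^cQ^{-m/2}P)$. Also $q=c-\alpha$ and $u^\alpha=1-\alpha v$. Wherever $Q>0$, we obtain
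\begin{equation}\label{eq:v}
a:\Hess v=b,\qquad a=I-m\frac{P\otimes P}{Q},\qquad b=b(v,z)=\frac{cz+\lambda Q^{m/2}}{1-\alpha v}.
\end{equation}

\begin{proposition}\label{prop:local}
Let $\mathscr A_0\subset\mathscr A$ be compact and let $M\ge1$. There are $\kappa_0,\varepsilon_0>0$, depending only on $n,\mathscr A_0,M$, with the following property.

Let $(p,\alpha)\in\mathscr A_0$, $0\le\varepsilon\le\varepsilon_0$ and $0\le\kappa\le\kappa_0$. Let $v\in C^4(U)$ solve \eqref{eq:v} on an open set $U\subset\Sn$, with
\[
Q>0,\qquad|\nabla v|\le M,\qquad M^{-1}\le\lambda\le M,\qquad M^{-1}\le1-\alpha v\le M.
\]
If $\Hess v\ge\kappa\sqrt Q\,g$ in $U$, then $\Hess v>\kappa\sqrt Q\,g$ in $U$.
\end{proposition}

\begin{proof}
We may assume $\varepsilon,\kappa\le1$. All constants, including those in $O(\cdot)$, depend only on $n,\mathscr A_0,M$. Put
\[
A=\Hess v,\qquad\mu=\kappa\sqrt Q,\qquad B=A-\mu g\ge0,\qquad G(A,P,v)=a:A-b.
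\]
The eigenvalues of $a$ lie between $1$ and $p-1$, and $A\ge0$. Since $Q$ is bounded and $p>1$,
\begin{equation}\label{eq:sizes}
C^{-1}Q^{m/2}\le b\le CQ^{m/2},\qquad \sqrt Q+|A|\le Cb,\qquad \mu+|\nabla\mu|\le C\kappa b.
\end{equation}
Differentiating the formulas in \eqref{eq:v} gives
\begin{equation}\label{eq:sizes2}
|a_P|\le\frac C{\sqrt Q},\qquad |G_P|+|G_{Pv}|\le\frac{Cb}{\sqrt Q},\qquad|G_{PP}|\le\frac{Cb}Q,
\end{equation}
as well as
\begin{equation}\label{eq:bv}
b_v=\frac{\alpha b}{1-\alpha v}\ge0,\qquad b_{vv}=\frac{2b_v^2}{b}.
\end{equation}

Differentiate the equation once and use \eqref{eq:cod}. Because $(\tr a)P-aP=(n-1)P$, we find
\begin{equation}\label{eq:first}
a^{kl}\nabla_kA_{jl}+G_P\cdot Ae_j=(b_v+n-1)v_j.
\end{equation}
The function $\sqrt{|P|^2+\varepsilon}$ is convex in $P$. Hence \eqref{eq:first} implies
\begin{equation}\label{eq:mu}
a:\Hess\mu+G_P\cdot\nabla\mu\ge\kappa(b_v+n-1)\frac z{\sqrt Q}\ge0.
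\end{equation}

Suppose now that $Be_1=0$ at some point of $U$. The remaining computations take place at that point. Set
\[
t=v_1,\qquad Z=P-te_1.
\]

\emph{The twice differentiated equation.}
We have $\nabla_1P=\mu e_1$. By \eqref{eq:cod} and Lemma~\ref{lem:schur}, $\nabla_1\nabla_1P=\nabla\mu+Z$. Let $S=2\sqrt Q\,\partial a/\partial P_1$, so that $|S|\le C$. Differentiating $G=0$ twice in the direction $e_1$ gives
\[
\begin{aligned}
0={}&a:\nabla_1\nabla_1A+\kappa S:\nabla_1A+G_P\cdot(\nabla\mu+Z)-b_{vv}t^2\\
&+\mu^2G_{P_1P_1}+2\mu t\,G_{P_1v}-\mu b_v.
\end{aligned}
\]
The second line is $O(\kappa b)$ by \eqref{eq:sizes}--\eqref{eq:bv}. By \eqref{eq:cod} and \eqref{eq:sizes}, we also have $\nabla_1A_{kl}=\nabla_kB_{1l}+O(b)$. Using \eqref{eq:sim} and \eqref{eq:mu}, we conclude that
\begin{equation}\label{eq:second}
0\ge a^{kl}\nabla_k\nabla_lB_{11}+\kappa S^{kl}\nabla_kB_{1l}+2b+G_P\cdot Z-b_{vv}t^2-C\kappa b.
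\end{equation}

\emph{Elimination of the third derivatives.}
Equation \eqref{eq:first} with $j=1$ gives
\[
a^{kl}\nabla_kB_{1l}=(b_v+n-1)t+O(\kappa b).
\]
Apply \eqref{eq:schur} with
\[
Y=\zeta a-\frac\kappa4S,\qquad \zeta=\frac{tb_v}{b}=\frac{\alpha t}{1-\alpha v}.
\]
Here $|\zeta|\le C$, $|B|\le Cb$ and $a:B\le b$. Therefore the sum of the first two terms in \eqref{eq:second} is at least
\[
4\zeta(b_v+n-1)t-2\zeta^2b-C\kappa b
=b_{vv}t^2+\frac{4(n-1)\alpha t^2}{1-\alpha v}-C\kappa b,
\]
where the equality follows from \eqref{eq:bv}.

Next put
\[
\sigma=\frac{|Z|^2}{Q}\in[0,1],\qquad X=\frac{A(Z,Z)}{Q}\ge0.
\]
Since $A(P,Z)=QX$ and $A(P,P)=QX+\mu t^2$,
\[
G_P\cdot Z=-2m(1-\sigma)X-2b_z|Z|^2+O(\mu).
\]
Thus \eqref{eq:second} reduces to
\begin{equation}\label{eq:E}
E:=b-b_z|Z|^2-m(1-\sigma)X+\frac{2(n-1)\alpha t^2}{1-\alpha v}\le C\kappa b.
\end{equation}

\emph{The sign of the curvature term.}
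From the formula for $b$,
\begin{equation}\label{eq:bz}
(1-\alpha v)(b-b_z|Z|^2)=ct^2+\lambda Q^{m/2}\Bigl(1-\frac{m\sigma}2\Bigr).
\end{equation}
If $p\ge2$, then $m\le0$, and hence $(1-\alpha v)E\ge\lambda Q^{m/2}$.

Suppose that $p<2$, so that $0<m<16/17$. Because $A\ge0$ and $Z\perp e_1$, we have $X\le\sigma(\tr A-\mu)$. Moreover,
\[
b=\tr A-mX-m\mu t^2/Q\ge\tr A-\mu-mX.
\]
It follows that $X\le\sigma b/(1-m\sigma)$. Insert this bound and \eqref{eq:bz} into the definition of $E$. In the part containing $cz$, use
\[
(1-\sigma)z\le(1-\sigma)Q=t^2+\varepsilon,\qquad \frac{cm\sigma}{1-m\sigma}\le(1-\alpha)m\le1.
\]
Since $c-(1-\alpha)m=-(1-\alpha)(3-2p)$, we obtain
\[
(1-\alpha v)E\ge\bigl[2(n-1)\alpha-(1-\alpha)(3-2p)\bigr]t^2-\varepsilon
+\lambda Q^{m/2}\,\frac{2-5m\sigma+m(m+2)\sigma^2}{2(1-m\sigma)}.
\]
The bracket is nonnegative on $\mathscr A$. The quadratic in $\sigma$ satisfies
\[
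2-5m\sigma+m(m+2)\sigma^2\ge\frac{16-17m}{4(m+2)},
\]
and this has a positive lower bound on $\mathscr A_0\cap\{p<2\}$. Finally, $\varepsilon\le\varepsilon^{1-m/2}Q^{m/2}\le\sqrt\varepsilon\,Q^{m/2}$.

In both cases \eqref{eq:sizes} gives $E\ge b/C$ once $\varepsilon_0$ is small. This contradicts \eqref{eq:E} when $\kappa_0$ is small.
\end{proof}

\section{Global convexity for regularized problems}\label{sec:smooth}

\subsection{Standard estimates}

We recall the facts used below. Their Euclidean proofs apply on the sphere, either in charts or with geodesic balls in place of Euclidean balls.

Consider the Dirichlet problem, with zero boundary values, for
\begin{equation}\label{eq:std}
-\dv\bigl((|\nabla u|^2+\varepsilon\eta(x,u))^{(p-2)/2}\nabla u\bigr)=f\in L^\infty.
\end{equation}
Here $\eta$ is Lipschitz and lies between two positive constants, $\varepsilon\ge0$, and $\varepsilon\eta\le1$.
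\begin{enumerate}
\item[(R1)] Weak solutions satisfy $\|u\|_\infty\le C(1+\|f\|_\infty^{1/(p-1)})$. They satisfy interior $C^{1,\gamma}$ estimates \cite{To}, and global ones on smooth domains \cite{Li}. The constants are uniform in $\varepsilon$ and locally uniform in $p\in(1,\infty)$. Where the equation is nondegenerate and the data are smooth, Schauder theory gives estimates of all orders.
\item[(R2)] For $\varepsilon=0$, the weak comparison principle holds. If in addition $0\le f\not\equiv0$, then $u>0$, and its inward normal derivative is positive when the boundary is smooth \cite{Va}.
\item[(R3)] The nonnegative minimizer in \eqref{eq:min} is unique. This follows by testing with $((u_0^p+u_1^p)/2)^{1/p}$ for two minimizers $u_0,u_1$; see \cite{DS,BK}. Moser iteration bounds its supremum in terms of $n$, $p$ and an upper bound for $\lambda$.
\end{enumerate}

\subsection{The deformation and its a priori bounds}

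In the rest of this section, $\Omega$ is smooth and uniformly convex, $(p,\alpha)\in\mathscr A$ with $\alpha>0$, and $\lambda$ is given by \eqref{eq:min}. For $0\le\tau\le1$ define
\[
(p_\tau,\alpha_\tau)=(1-\tau)(2,\tfrac12)+\tau(p,\alpha),\qquad q_\tau=p_\tau-1-\alpha_\tau p_\tau.
\]
This path lies in $\mathscr A$. Indeed, the first two conditions in the definition of $\mathscr A$ describe a convex set. The third is automatic if $p_\tau\ge3/2$, and otherwise it follows from $p_\tau\ge p$ and $\alpha_\tau\ge\alpha$. There is also $\theta<1$ with $0\le q_\tau/(p_\tau-1)\le\theta$.

Let $d$ be the distance to $\partial\Omega$, and let $w_\tau$ solve $-\Delta_{p_\tau}w_\tau=\lambda d^{q_\tau}$ with zero boundary values. By (R1) and uniqueness, $w_\tau$ depends continuously on $\tau$ in $C^1(\overline\Omega)$. By (R2), $w_\tau\ge c_1d$ for some $c_1>0$. Fix $\beta\in(0,1)$ such that $c_1\beta^\theta\ge2\beta$.

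Let $\eta_\tau(s)$ be smooth and positive on $[0,1]\times\mathbb R$, and constant for large $|s|$. It will be specified later. Denote by $\mathscr S_\varepsilon$ the set of pairs $(\tau,u)\in[0,1]\times C^1(\overline\Omega)$ solving
\begin{equation}\label{eq:P}
\begin{cases}
-\dv\bigl((|\nabla u|^2+\varepsilon\eta_\tau(u))^{(p_\tau-2)/2}\nabla u\bigr)=\lambda\max\{u,\beta d\}^{q_\tau}&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation}
The set $\mathscr S_0$ does not depend on $\eta$.

\begin{lemma}\label{lem:compact}
For small $\varepsilon\ge0$, the set $\mathscr S_\varepsilon$ is compact. If $\varepsilon_j\to0$, every sequence $(\tau_j,u_j)\in\mathscr S_{\varepsilon_j}$ has a subsequence converging to an element of $\mathscr S_0$. Every $(\tau,u)\in\mathscr S_0$ satisfies $u\ge2\beta d$, and if $\tau=1$, then $u$ is the solution of \eqref{eq:main}.
\end{lemma}

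\begin{proof}
By (R1), $\|u\|_\infty\le C(1+\|u\|_\infty^\theta)$. Solutions are therefore uniformly bounded in $L^\infty$, and then in $C^{1,\gamma}(\overline\Omega)$. Passing to the limit in the weak formulation proves the first two assertions.

For $\varepsilon=0$, comparison gives $u\ge\beta^{q_\tau/(p_\tau-1)}w_\tau\ge2\beta d$. The truncation in \eqref{eq:P} is thus inactive.

Finally, let $u,\tilde u\in C^1(\overline\Omega)$ be two positive Dirichlet solutions of $-\Delta_pu=\lambda u^q$. By (R2), $\Lambda=\sup u/\tilde u$ is finite. Comparison gives $\Lambda\le\Lambda^{q/(p-1)}$, so $\Lambda\le1$. By symmetry, $u=\tilde u$.
\end{proof}

In particular, there is $M_0$, independent of $\eta$, such that
\begin{equation}\label{eq:bounds}
\beta d<u<M_0,\qquad|\nabla u|\le M_0\qquad\text{in }\Omega
\end{equation}
for every $(\tau,u)\in\mathscr S_\varepsilon$, provided that $\varepsilon$ is small in terms of $\eta$.

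\subsection{Convexity near the boundary}

For $(\tau,u)\in\mathscr S_\varepsilon$ we write $v=(1-u^{\alpha_\tau})/\alpha_\tau$. The next lemma is a uniform version of Korevaar's boundary estimate \cite{Ko}. The H\"older exponent of $u^{q_\tau}$ degenerates as $q_\tau\to0$, so we estimate tangential derivatives separately.

\begin{lemma}\label{lem:collar}
There is $\delta_0>0$, independent of $\eta$, with the following property. If $\varepsilon$ is small in terms of $\eta$, then every $(\tau,u)\in\mathscr S_\varepsilon$ satisfies
\[
\Hess v>0\qquad\text{on }\{0<u\le\delta_0\}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compact}, there is a collar $\{d\le d_0\}$, independent of $\eta$, on which $d$ is smooth and $|\nabla u|\ge\beta$ for small $\varepsilon$. There \eqref{eq:P} is a uniformly elliptic equation
\begin{equation}\label{eq:nondiv}
\tilde a:\Hess u=-\lambda u^{q_\tau}\bigl(|\nabla u|^2+\varepsilon\eta_\tau(u)\bigr)^{1-p_\tau/2}
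-\frac{(p_\tau-2)\varepsilon\eta_\tau'(u)|\nabla u|^2}{2(|\nabla u|^2+\varepsilon\eta_\tau(u))}.
\end{equation}
The coefficients $\tilde a$ are smooth functions of $(u,\nabla u)$, so they are uniformly H\"older continuous. The right side is bounded. Hence $u$ is uniformly bounded in $W^{2,r}$ on smaller collars, for every finite $r$ \cite[Theorem~9.13]{GT}.

Let $V$ be a smooth vector field supported in $\{d<d_0\}$ and tangent to the level sets of $d$. Then $Vu=0$ on $\partial\Omega$. Differentiating \eqref{eq:nondiv} and using \eqref{eq:bounds}, we get
\[
|\tilde a:\Hess(Vu)|\le C\Bigl(1+|\Hess u|^2+\frac{|Vu|}d\Bigr).
\]
By Hardy's inequality, the right side is bounded in every $L^r$ on the support of $V$. By \cite[Theorems~9.5 and~9.15, Lemma~9.17]{GT}, $Vu$ is uniformly bounded in $W^{2,r}$, and hence in $C^{1,\gamma}$ up to the boundary.

It follows that the components $\Hess u(\xi,\cdot)$ with $\xi\perp\nabla d$ extend continuously to $\partial\Omega$. They converge uniformly on $\{d\le d_0/2\}$ along the convergent sequences of Lemma~\ref{lem:compact}. Equation \eqref{eq:nondiv} then bounds the remaining component $\Hess u(\nabla d,\nabla d)$. On the boundary,
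\[
\Hess u(\xi,\xi)=-|\nabla u|\,\mathrm{II}(\xi,\xi)\qquad\text{for }\xi\perp\nabla u.
\]
By compactness of $\mathscr S_0$, there are $d_1,c_2,C_2>0$, independent of $\eta$, such that for small $\varepsilon$ we have on $\{0<d<d_1\}$
\[
|\nabla u|\ge\beta,\qquad|\Hess u|\le C_2,\qquad\Hess u(\xi,\xi)\le-c_2|\xi|^2\quad\text{for }\xi\perp\nabla u.
\]

For $W=\xi+s\nabla u/|\nabla u|$ with $\xi\perp\nabla u$, this gives
\[
\begin{aligned}
u^{2-\alpha_\tau}\Hess v(W,W)&=(1-\alpha_\tau)\,du(W)^2-u\Hess u(W,W)\\
&\ge\frac{c_2u}2|\xi|^2+\Bigl[\frac{\beta^2}{p_\tau}-\Bigl(C_2+\frac{2C_2^2}{c_2}\Bigr)u\Bigr]s^2.
\end{aligned}
\]
Choose $\delta_0<\beta d_1$ so that the bracket is positive for $u\le\delta_0$. By \eqref{eq:bounds}, the set $\{0<u\le\delta_0\}$ lies in $\{d<d_1\}$.
\end{proof}

\subsection{Continuation in the exponents}

\begin{proposition}\label{prop:smooth}
Let $\Omega$ be smooth and uniformly convex, let $(p,\alpha)\in\mathscr A$ with $\alpha>0$, and let $u$ be the solution of \eqref{eq:main}. For every $\delta>0$ there are $\varepsilon\in(0,\delta)$ and $\tilde u\in C^1(\overline\Omega)\cap C^\infty(\Omega)$, positive in $\Omega$, such that
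\begin{enumerate}
\item[(i)] $\|\tilde u-u\|_{C^1(\overline\Omega)}<\delta$;
\item[(ii)] $\tilde v=(1-\tilde u^\alpha)/\alpha$ solves \eqref{eq:v} on $\{\tilde u>\delta\}$;
\item[(iii)] $\Hess\tilde v>0$ in $\Omega$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume $\delta<\delta_0$. Choose $\eta$ with $\eta_\tau(s)=s^{2-2\alpha_\tau}$ for $\delta\le s\le M_0$. For small $\varepsilon>0$ and $(\tau,w)\in\mathscr S_\varepsilon$, the function $w$ is smooth in $\Omega$. On $\{w>\delta\}$ its transform $v$ solves \eqref{eq:v} with exponents $(p_\tau,\alpha_\tau)$. By \eqref{eq:bounds}, the bounds in Proposition~\ref{prop:local} hold there with a constant $M$ independent of $\varepsilon$ and $(\tau,w)$. Fix $\varepsilon\in(0,\delta)$ so small that this proposition and Lemma~\ref{lem:collar} both apply.

For $w\in C^1(\overline\Omega)$, let $T(\tau,w)$ be the unique Dirichlet solution $h$ of
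\[
-\dv\bigl((|\nabla h|^2+\varepsilon\eta_\tau(w))^{(p_\tau-2)/2}\nabla h\bigr)=\lambda\max\{w,\beta d\}^{q_\tau}.
\]
It is the minimizer of a strictly convex functional. By (R1) and uniqueness, $T$ is continuous and compact. Its fixed points form the bounded set $\mathscr S_\varepsilon$.

At $\tau=0$ the equation is $-\Delta h=\lambda$. Thus $T(0,\cdot)$ is constant, and $I-T(0,\cdot)$ has degree one on a large ball. The Leray--Schauder continuation theorem \cite{Ma} gives a connected set $\mathscr C\subset\mathscr S_\varepsilon$ meeting both $\{\tau=0\}$ and $\{\tau=1\}$.

Let $\mathscr G$ consist of the elements of $\mathscr C$ for which $\Hess v>0$ in $\Omega$. It contains the element with $\tau=0$, by the torsion theorem \cite[Theorem~1.2]{LW} recalled in the introduction. Since $\varepsilon>0$ is fixed, convergence in $\mathscr C$ implies $C^2_{\rm loc}(\Omega)$ convergence. Together with Lemma~\ref{lem:collar} and \eqref{eq:bounds}, this shows that $\mathscr G$ is relatively open.

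At a limit point $(\tau,w)$ of $\mathscr G$ we have $\Hess v\ge0$. The inequality is strict on $\{w>\delta\}$ by Proposition~\ref{prop:local} with $\kappa=0$, and on $\{0<w\le\delta_0\}$ by Lemma~\ref{lem:collar}. Hence $\mathscr G$ is closed, and $\mathscr G=\mathscr C$.

Take $(1,\tilde u)\in\mathscr C$. Properties (ii) and (iii) hold, and (i) follows from Lemma~\ref{lem:compact} if $\varepsilon$ is small enough.
\end{proof}

\section{Strict concavity on arbitrary convex domains}\label{sec:general}

\subsection{Approximation}

Let $\Omega$ now be any convex domain and let $(p,\alpha)\in\mathscr A$, with $\alpha=0$ allowed. Let $u$ be the solution of \eqref{eq:main}, and let $v$ be its transform \eqref{eq:transform}. Each boundary point of $\Omega$ lies on the boundary of a hemisphere containing $\Omega$. Comparison with a multiple of the $p$-torsion function of that hemisphere shows that $u\to0$ at $\partial\Omega$.

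\begin{lemma}\label{lem:approx}
There are $(p,\alpha_j)\in\mathscr A$ with $\alpha_j\to\alpha$, numbers $\lambda_j\to\lambda$ and $0<\varepsilon_j\to0$, and smooth functions $v_j$ with the following property. On each open set $U\Subset\Omega$, for large $j$, the function $v_j$ solves \eqref{eq:v} with parameters $(p,\alpha_j,\lambda_j,\varepsilon_j)$ and satisfies $\Hess v_j>0$. Moreover, $v_j\to v$ in $C^1(\overline U)$.
\end{lemma}

\begin{proof}
Central projection maps $\Omega$ onto an open convex subset of $\mathbb R^n$. Exhaust this set by bounded smooth convex domains with positive principal curvatures. Central projection multiplies the second fundamental form by a positive function (see \cite[Section~4.2]{LW}). The preimages $\Omega_j\uparrow\Omega$ are therefore uniformly convex.

If $\alpha>0$, set $\alpha_j=\alpha$. If $\alpha=0$, then $p\ge3/2$, and we choose admissible $\alpha_j\downarrow0$. Let $u_j$ and $\lambda_j$ be the minimizer and the minimum in \eqref{eq:min} on $\Omega_j$, with exponent $q_j=p-1-\alpha_jp$.

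Testing with functions in $C_c^\infty(\Omega)$ gives $\limsup\lambda_j\le\lambda$. Extend $u_j$ by zero. Along a subsequence, it converges weakly in $W_0^{1,p}(\Omega)$ and strongly in $L^p(\Omega)$. The limit is nonnegative, has unit $L^{q+1}$ norm, and has energy at most $\liminf\lambda_j$. By (R3) it equals $u$, and $\lambda_j\to\lambda$. By (R1) and (R3), $u_j\to u$ in $C^1_{\rm loc}(\Omega)$.

Now apply Proposition~\ref{prop:smooth} on $\Omega_j$ with $\delta=1/j$, and let $v_j$ be the resulting function $\tilde v$.
\end{proof}

\subsection{The critical set}

\begin{proof}[Proof of Theorems~\ref{thm:eig} and~\ref{thm:sub}]
By Lemma~\ref{lem:approx}, $v$ is convex. Its critical set $K$ is therefore its set of minimum points, a nonempty compact convex subset of $\Omega$. On $\Omega\setminus K$, the function $v$ is smooth and solves \eqref{eq:v} with $\varepsilon=0$ and $Q>0$. Applying Proposition~\ref{prop:local} locally with $\kappa=0$ gives
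\begin{equation}\label{eq:strict}
\Hess v>0\qquad\text{in }\Omega\setminus K.
\end{equation}
It remains to prove that $K$ is a single point.

\emph{A uniform lower bound.}
Fix $0<s_0<\max u$ and let $U=\{u>s_0\}$, so that $K\subset U\Subset\Omega$. Put $Q_j=|\nabla v_j|^2+\varepsilon_j$. Near $\partial U$ the equations for $v_j$ are uniformly nondegenerate, and (R1) gives $v_j\to v$ in $C^2$ there. By \eqref{eq:strict}, there is $\kappa_1>0$ such that $\Hess v_j\ge\kappa_1\sqrt{Q_j}\,g$ on $\partial U$ for large $j$. The $C^1$ convergence on $\overline U$ allows us to apply Proposition~\ref{prop:local} to all these $v_j$ with the same $\kappa_0$.

Define
\[
k_j=\min\Bigl\{\frac{\Hess v_j(e,e)}{\sqrt{Q_j}}(x):\ x\in\overline U,\ |e|=1\Bigr\}>0.
\]
If $k_j<\kappa:=\min\{\kappa_0,\kappa_1\}$, the minimum is attained in $U$, which contradicts Proposition~\ref{prop:local}. Hence, for large $j$,
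\begin{equation}\label{eq:uniform}
\Hess v_j\ge\kappa|\nabla v_j|\,g\qquad\text{on }\overline U.
\end{equation}

\emph{Convexity along curved arcs.}
Let $\gamma$ be a unit-speed curve in $U$ with $|\nabla_{\dot\gamma}\dot\gamma|\le\kappa$. By \eqref{eq:uniform},
\[
(v_j\circ\gamma)''=\Hess v_j(\dot\gamma,\dot\gamma)+\langle\nabla v_j,\nabla_{\dot\gamma}\dot\gamma\rangle\ge0.
\]
Thus $v\circ\gamma$ is convex.

Suppose that $K$ contains two distinct points $x,y$. Then it contains the geodesic segment between them. If $w$ is sufficiently close to the midpoint of this segment, the circular arc from $x$ to $y$ through $w$ lies in $U$ and has geodesic curvature at most $\kappa$. Convexity along this arc gives $v(w)\le\min v$. Hence $u$ is constant on an open set, which is impossible because $-\Delta_pu=\lambda u^q>0$.

Therefore $K=\{x_*\}$, and \eqref{eq:strict} is the asserted Hessian inequality. Along any geodesic, $v$ is $C^1$ and has positive second derivative except at one point at most. It is thus strictly convex.
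\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:level}]
For $s_0\le s<\max u$, the set $\{u>s\}$ is a sublevel set of the convex function $v$, and its boundary contains no critical point. Since $v_j\to v$ in $C^2_{\rm loc}(\Omega\setminus\{x_*\})$, inequality \eqref{eq:uniform} passes to the limit. For every vector $\xi$ tangent to $\{u=s\}$,
\[
\mathrm{II}(\xi,\xi)=\frac{\Hess v(\xi,\xi)}{|\nabla v|}\ge\kappa|\xi|^2.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} S. Aryan and M. B. Law, \emph{Concavity for elliptic and parabolic equations in locally symmetric spaces with nonnegative curvature}, Calc. Var. Partial Differential Equations (2025).

\bibitem{BK} M. Belloni and B. Kawohl, \emph{A direct uniqueness proof for equations involving the $p$-Laplace operator}, Manuscripta Math. 109 (2002), 229--231.

\bibitem{BMS} W. Borrelli, S. Mosconi and M. Squassina, \emph{Concavity properties for solutions to $p$-Laplace equations with concave nonlinearities}, Adv. Calc. Var. 17 (2024), 79--97.

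\bibitem{BL} H. J. Brascamp and E. H. Lieb, \emph{On extensions of the Brunn--Minkowski and Pr\'ekopa--Leindler theorems}, J. Funct. Anal. 22 (1976), 366--389.

\bibitem{CF} L. A. Caffarelli and A. Friedman, \emph{Convexity of solutions of semilinear elliptic equations}, Duke Math. J. 52 (1985), 431--456.

\bibitem{DS} J. I. D\'iaz and J. E. Sa\'a, \emph{Existence et unicit\'e de solutions positives pour certaines \'equations elliptiques quasilin\'eaires}, C. R. Acad. Sci. Paris S\'er. I 305 (1987), 521--524.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem{GPR} M. Grossi, L. Provenzano and Raom, work on the Lane--Emden problem in convex domains of $\mathbb S^2$ (2026), as described in \cite[Section~1]{LW}.

\bibitem{Ke} A. U. Kennington, \emph{Power concavity and boundary value problems}, Indiana Univ. Math. J. 34 (1985), 687--704.

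\bibitem{KST} G. Khan, S. Saha and M. Tuerkoen, \emph{Concavity properties of solutions of elliptic equations under conformal deformations}, Math. Z. (2025).

\bibitem{Ko} N. J. Korevaar, \emph{Convex solutions to nonlinear elliptic and parabolic boundary value problems}, Indiana Univ. Math. J. 32 (1983), 603--614.

\bibitem{KL} N. J. Korevaar and J. L. Lewis, \emph{Convex solutions of certain elliptic equations have constant rank Hessians}, Arch. Rational Mech. Anal. 97 (1987), 19--32.

\bibitem{LS} M. Langford and J. Scheuer, \emph{Concavity of solutions to degenerate elliptic equations on the sphere}, Comm. Partial Differential Equations 46 (2021), 1005--1016.

\bibitem{LeW} Y. I. Lee and A. N. Wang, \emph{Estimate of $\lambda_2-\lambda_1$ on spheres}, Chinese J. Math. 15 (1987), 95--97.

\bibitem{LW} X. Liang and W. Wang, \emph{Transformed convexity for Lane--Emden equations and torsion on spherical domains}, arXiv:2610.17012.

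\bibitem{Li} G. M. Lieberman, \emph{Boundary regularity for solutions of degenerate elliptic equations}, Nonlinear Anal. 12 (1988), 1203--1219.

\bibitem{ML} L. G. Makar-Limanov, \emph{Solution of Dirichlet's problem for the equation $\Delta u=-1$ in a convex region}, Math. Notes 9 (1971), 52--53.

\bibitem{Ma} J. Mawhin, \emph{Leray--Schauder continuation theorems in the absence of a priori bounds}, Topol. Methods Nonlinear Anal. 9 (1997), 179--200.

\bibitem{Sa} S. Sakaguchi, \emph{Concavity properties of solutions to some degenerate quasilinear elliptic Dirichlet problems}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. 14 (1987), 403--421.

\bibitem{SWW} S. Seto, L. Wang and G. Wei, \emph{Sharp fundamental gap estimate on convex domains of sphere}, J. Differential Geom. 112 (2019), 347--389.

\bibitem{To} P. Tolksdorf, \emph{Regularity for a more general class of quasilinear elliptic equations}, J. Differential Equations 51 (1984), 126--150.

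\bibitem{Va} J. L. V\'azquez, \emph{A strong maximum principle for some quasilinear elliptic equations}, Appl. Math. Optim. 12 (1984), 191--202.

\end{thebibliography}

\end{document}
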